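\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Nonlocal minimal tori]{The Lawson conjecture fails for nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $s<1$ close enough to $1$ we construct an $s$-minimal cone in $\R^4$ whose link is a smooth embedded torus different from the Clifford torus. The construction works in all dimensions $n\ge4$, and shows that Otsuki's theorem on rotational minimal hypersurfaces also fails for the fractional perimeter.
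\end{abstract}

\maketitle

\section{Introduction}

We begin with the equation studied in this paper. For $s\in(0,1)$, the fractional mean curvature of a set $E\subset\R^n$ at $x\in\partial E$ is
\begin{equation}\label{Hs}
H_s(x,E):=\lim_{\ell\to0}\int_{\R^n\setminus B_\ell(x)}\frac{\chi_{\R^n\setminus E}(\xi)-\chi_E(\xi)}{|x-\xi|^{n+s}}\,d\xi .
\end{equation}
It is the first variation of the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS}. A cone $E$ which is smooth outside the origin is called \emph{$s$-minimal} if $H_s(\cdot,E)=0$ on $\partial E\setminus\{0\}$. The links $\partial E\cap\Sp^{n-1}$ of such cones are the fractional counterpart of closed embedded minimal hypersurfaces of the sphere.

Several rigidity theorems for minimal surfaces remain true when $s$ is close to $1$. This is the case for the flatness of minimizing cones up to dimension seven \cite{CV}, for the Bernstein theorem \cite{FV}, and for the flatness of stable cones in dimensions $3\le n\le7$ \cite{CDSV,DSTV}. In $\R^3$ the last result holds for every $s$ \cite{T}. As for examples, D\'avila, del Pino and Wei \cite{DPW} proved that, for each splitting $\R^n=\R^p\times\R^q$, exactly one cone $\{|x''|>a|x'|\}$ is $s$-minimal; the stability of these cones is determined in \cite{GQWZ}. For $s$ close to $1$, a fractional catenoid is also constructed in \cite{DPW}, and surfaces with many sheets near a stable minimal surface are constructed in \cite{DDSV}. On closed manifolds, min-max methods give infinitely many $s$-minimal hypersurfaces \cite{CFS}, without prescribing their topology.

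Here we consider rigidity under a topological assumption. Lawson \cite{L} conjectured, and Brendle \cite{B} proved, that the Clifford torus is the only embedded minimal torus in $\Sp^3$, up to congruence. In any dimension, a theorem of Otsuki \cite{O1,O2} says that the only closed embedded minimal hypersurfaces of $\Sp^{n-1}$ invariant under $O(n-2)$ are equators and Clifford products $\Sp^{n-3}\times\Sp^1$. By symmetry, the cone over the Clifford torus is $s$-minimal for every $s$. One may therefore ask whether these theorems hold in the fractional setting, at least for $s$ close to $1$.

We show that they do not. For every $n\ge4$ and every $s$ close to $1$ we find an $O(n-2)$-invariant $s$-minimal cone whose link is diffeomorphic to $\Sp^{n-3}\times\Sp^1$ and is not a product of round spheres (see Theorem \ref{main} and Corollary \ref{cor}). To our knowledge, no $s$-minimal torus in $\Sp^3$ other than the Clifford torus was known, for any $s$.

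Our tori consist of two almost parallel copies of the equator, at distance of order $\sqrt{1-s}$, joined by two small necks. In the classical case the equator can be doubled using many necks \cite{K}. Two necks suffice here because the curvature of each sheet is balanced by the attraction of the other one. This balance, and the equation $\Delta g=1/g$ which describes it, were found in \cite{DPW}; see also \cite{CDSV}.

We do not glue a catenoid to the two sheets, and we need no linear theory near the necks. We regularize the kernel, add forcing terms which open or close the necks, and look for fixed points of a thresholding map of the kind studied in \cite{CS}. In Section \ref{sec:sheets} we determine the signs of the forcing terms in some extreme configurations, by letting $s\to1$. In Section \ref{sec:tori} an argument of Poincar\'e--Miranda type gives a solution without forcing, and we prove that its link is a torus.

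\section{Cones with two close sheets}\label{sec:sheets}

Throughout the paper $n\ge4$, $s\in[1/2,1)$, and
\[
d:=n-2,\qquad \delta:=\sqrt{1-s},\qquad c_n:=\frac{|\Sp^{n-2}|}{n-1}.
\]
Along a sequence $s_j$ we write $\delta_j=\sqrt{1-s_j}$. Sets are identified up to null sets, and $\partial E$ consists of the points all of whose neighborhoods meet both $E$ and its complement in positive measure. We write $x=(y,z)\in\R^{n-1}\times\R$, $y=(x',w)\in\R^d\times\R$ and $r=|x'|$.

Our first lemma is a local form of the expansion in \cite{DPW}.

\begin{lemma}\label{exp}
Let $s_j\to1$, let $B\subset\R^{n-1}$ be a ball centered at $0$, and let $a_j>0$ converge to $a\in[0,+\infty]$. Let $\varphi_j$ be bounded in $C^3(B)$, with $\varphi_j(0)=0$, $a_j+\varphi_j\ge0$ and $\Delta\varphi_j(0)\to L$. If $F_j\subset\R^n$ coincides with $\{|z|>\delta_j(a_j+\varphi_j(y))\}$ in $B\times\R$, then
\[
\delta_j\,H_{s_j}\big((0,\delta_ja_j),F_j\big)\to c_n\Big(L-\frac1a\Big).
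\]
\end{lemma}

\begin{proof}
We write $s,\delta$ for $s_j,\delta_j$. Let $\Phi(p):=\int_0^p(1+t^2)^{-\frac{n+s}2}dt$ and $\Psi:=\Phi(+\infty)-\Phi$. The region outside $B\times\R$ gives a bounded contribution to \eqref{Hs}. Integrating in the vertical variable, the curvature equals $2I-2A+O(1)$, where
\[
I={\rm p.v.}\int_B\Phi\Big(\frac{\delta\varphi_j(y)}{|y|}\Big)\frac{dy}{|y|^{n-1+s}},\qquad
A=\int_B\Psi\Big(\frac{\delta(2a_j+\varphi_j(y))}{|y|}\Big)\frac{dy}{|y|^{n-1+s}} .
\]
Since $\Phi$ is odd, $\Phi(p)+\Phi(q)=(p+q)(1+O(\delta^2))$ for $p,q=O(\delta)$. Pairing $y$ with $-y$ and using Taylor's formula we get
\[
I=\frac{\delta}{1-s}\Big(\frac{c_n}2\Delta\varphi_j(0)+o(1)\Big),
\]
so that $2\delta I\to c_nL$. The substitution $y=2a_j\delta\eta$ gives
\[
\delta A=\delta^{1-s}(2a_j)^{-s}\int_{B/(2a_j\delta)}\Psi\Big(\frac1{|\eta|}+O(\delta)\Big)\frac{d\eta}{|\eta|^{n-1+s}} .
\]
Here $\delta^{1-s}\to1$, and the integrand is at most $C(1+|\eta|)^{\frac12-n}$. If $a=+\infty$, then $\delta A\to0$. Otherwise, by dominated convergence, the integral tends to
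\[
\int_{\{\xi_n>1\}}\frac{d\xi}{|\xi|^{n+1}}=\int_{\R^{n-1}}\frac{d\eta}{(1+|\eta|^2)^{\frac{n+1}2}}=c_n .
\]
In both cases $2\delta A\to c_n/a$.
\end{proof}

Let $\theta\in[0,\pi]$ be the angle between $y$ and the positive $w$-axis. A \emph{profile} is a nondecreasing function $G:[0,\pi/2]\to[0,1]$. We extend it by $G(\pi-\theta)=G(\theta)$ and regard it also as a function on $\Sp^d$. On such functions the spherical Laplacian is $\Delta_SG=G''+(d-1)\cot\theta\,G'$. We set
\[
E_G:=\{|z|>\delta|y|G(\theta)\},\qquad
P(\theta,a):=\frac{(\sin\theta\,e_1,\ \cos\theta,\ \delta a)}{\sqrt{1+\delta^2a^2}}\in\Sp^{n-1}.
\]
For $x\neq0$ and $0<\e\le\e(s):=(1-s)^{4/(1-s)}$ we define the regularized curvature
\[
H^\e_s(x,E):=\int_{\R^n}(\chi_{\R^n\setminus E}-\chi_E)(\xi)\,K_\e(x,\xi)\,d\xi,\qquad
K_\e(x,\xi):=\big(|x-\xi|^2+2\e|x||\xi|\big)^{-\frac{n+s}2}.
\]
It is nonincreasing in $E$, and it is homogeneous of degree $-s$ in $x$ when $E$ is a cone. Let $\Pi$ be a half-space with $0,x\in\partial\Pi$. The reflection across $\partial\Pi$ preserves $K_\e(x,\cdot)$, and therefore
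\begin{equation}\label{half}
H^\e_s(x,E)=2\int_{\Pi\setminus E}K_\e(x,\xi)\,d\xi-2\int_{E\setminus\Pi}K_\e(x,\xi)\,d\xi .
\end{equation}

\begin{lemma}\label{touch}
Let $s_j\to1$, $0<\e_j\le\e(s_j)$, let $G_j$ be profiles, and let $\varphi$ be smooth near $\omega\in\Sp^d$. Assume that the maximum of $G_j-\varphi$ in a fixed neighborhood of $\omega$ is attained at $\omega_j\to\omega$, and that $G_j(\omega_j)\to a>0$. If $x_j$ is the unit vector in the direction of $(\omega_j,\delta_jG_j(\omega_j))$, then
\[
\limsup_{j\to\infty}\ \delta_jH^{\e_j}_{s_j}(x_j,E_{G_j})\le c_n\Big(\Delta_S\varphi(\omega)+da-\frac1a\Big).
\]
At minimum points the opposite inequality holds for the $\liminf$.
\end{lemma}

\begin{proof}
Let $g_j$ be the $1$-homogeneous extension of $\varphi+G_j(\omega_j)-\varphi(\omega_j)$, so that $\Delta g_j(\omega_j)\to\Delta_S\varphi(\omega)+da$. Let $F_j$ be equal to $\{|z|>\delta_jg_j\}$ over a small ball of fixed radius around $\omega_j$, and to $E_{G_j}$ elsewhere. Then $F_j\subset E_{G_j}$ in the case of maxima, and $F_j\supset E_{G_j}$ in the case of minima. By homogeneity and Lemma \ref{exp}, it suffices to show that $H^{\e_j}_{s_j}(p_j,F_j)-H_{s_j}(p_j,F_j)$ is bounded, where $p_j=(\omega_j,\delta_jG_j(\omega_j))$.

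The tangent plane to $\partial F_j$ at $p_j$ contains the origin, so both curvatures can be written as in \eqref{half}, with $\Pi$ the tangent half-space. Let $\ell:=\e_j^{1/4}=o(\delta_j)$. In $B_\ell(p_j)$ the set $F_j\triangle\Pi$ lies between two paraboloids of bounded opening, and it contributes at most $C\ell^{1-s_j}/(1-s_j)\le C$ to each curvature. Outside this ball $0\le K_0-K_{\e_j}\le C\e_j\ell^{-2}K_0$, and the difference of the contributions is at most $C\e_j\ell^{-3}\le C$.
\end{proof}

For a constant profile $G\equiv h$ the limit curvature is proportional to $dh-1/h$, which changes sign at $h=d^{-1/2}$. We fix, depending only on $n$, numbers
\[
(d+2)^{-1/2}<b<h_-<d^{-1/2}<h_+<1 .
\]
Given $\rho\in[0,\pi/16]$ and $\lambda,\mu\in\R$, we consider on $\Sp^{n-1}$ the forcing term
\begin{equation}\label{force}
f:=\lambda^+(\rho-r)^++(\lambda^-+\e)z^2+\mu ,
\end{equation}
where $\lambda^\pm=\max\{\pm\lambda,0\}$. The first summand vanishes at $P(\theta,a)$ for $\theta\in[2\rho,\pi/2]$ and $a\in[0,1]$. A continuous profile $G$ is a \emph{forced solution} if $h:=G(\pi/2)\in[h_-,h_+]$, $G(\pi/8)\ge b$, and
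\begin{equation}\label{forced}
H^\e_s(\cdot,E_G)=f\quad\text{at }P(\theta,G(\theta)),\quad\text{whenever }G(\theta)>0 .
\end{equation}
If $\lambda\le0$ the parameter $\rho$ plays no role, and it can be replaced by $0$. We put
\[
m:=\frac{\delta\mu}{c_n},\qquad \beta:=\frac{\delta^3(\lambda^-+\e)}{c_n}.
\]

\begin{lemma}\label{compact}
Let $G_j$ be forced solutions with $s_j\to1$ and $\rho_j\to\rho$. Assume that either
\begin{itemize}
\item[(a)] $\lambda_j\ge0$ for all $j$, or
\item[(b)] $\lambda_j\le0$ and $G_j(0)=b$ for all $j$.
\end{itemize}
Then, up to a subsequence, $m_j\to m\in\R$, $\beta_j\to\beta\in[0,+\infty)$, and $G_j\to G$ locally uniformly in $(0,\pi/2]$. The function $G$ is positive in $(0,\pi/2]$ and solves
\begin{equation}\label{ode}
\Delta_SG=F(G):=\frac1G-dG+m+\beta G^2\quad\text{in }(2\rho,\pi/2],\qquad G'(\pi/2)=0 .
\end{equation}
In case {\rm(a)} we have $\beta=0$ and $|m|\le C_0$, with $C_0=C_0(n)$. In case {\rm(b)} we have $G(0+)=b$.
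\end{lemma}

\begin{proof}
We first bound the parameters. Each $G_j$ has a maximum at $\pi/2$, so Lemma \ref{touch} with $\varphi=0$ gives
\begin{equation}\label{upper}
m_j+\frac{\beta_jh_j^2}{1+\delta_j^2h_j^2}\le dh_j-\frac1{h_j}+o(1).
\end{equation}
In case (a) we have $\beta_j\to0$. The minimum of $G_j+20(\theta-\pi/3)^2$ in $[\pi/4,5\pi/12]$ is attained at a uniformly interior point, where $G_j\ge b$ and the first term of \eqref{force} vanishes. Lemma \ref{touch} then gives $m_j\ge-C(n)$ for large $j$. In case (b) each $G_j$ has a minimum at $\theta=0$, whence
\[
m_j+\frac{\beta_jb^2}{1+\delta_j^2b^2}\ge db-\frac1b-o(1).
\]
Together with \eqref{upper} and $b<h_-$, this bounds $\beta_j$ and $m_j$.

By Helly's theorem we may assume that $G_j\to G$ pointwise. Consider the upper half-relaxed limit $G^*(\theta):=\limsup_{j\to\infty,\,\theta'\to\theta}G_j(\theta')$. Since the first term of \eqref{force} is nonnegative, Lemma \ref{touch} shows that $\Delta_SG^*\ge F(G^*)$ in the viscosity sense at the points of $(0,\pi)$ where $G^*>0$. Where $G^*=0$, a test function from above has a minimum, so $\Delta_SG^*\ge0$. In the variable $\sigma$ given by $d\sigma=(\sin\theta)^{1-d}d\theta$ we have $\Delta_S=(\sin\theta)^{2-2d}\partial_\sigma^2$. Hence $G^*$ is locally semiconvex in $\sigma$, and in particular locally Lipschitz in $(0,\pi)$. As the $G_j$ are monotone, it follows that $G=G^*$ and that the convergence is locally uniform in $(0,\pi/2]$.

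Suppose that $G$ vanishes somewhere in $(0,\pi/2)$, and let $\sigma_*$ correspond to its largest zero there. In a right neighborhood of $\sigma_*$ we have, almost everywhere,
\[
\partial_\sigma^2G\ge\frac cG-C\ge\frac{c'}{\sigma-\sigma_*}-C .
\]
This is impossible, because the second derivative of a semiconvex function is a locally finite measure. So $G>0$. By Lemma \ref{touch}, $G$ is a viscosity solution, hence a classical one, of $\Delta_SG=F(G)$ in $(2\rho,\pi-2\rho)$. By symmetry $G'(\pi/2)=0$.

Finally, suppose that $G(0+)>b$ in case (b), and fix $L>0$. In a cap $\{\theta\le\theta_0\}$ with $L\theta_0^2<G(0+)-b$, the function $G_j-L\theta^2$ attains its minimum at $\theta_j\to0$, and $G_j(\theta_j)\to b$. Lemma \ref{touch} gives $m+\beta b^2\ge2dL+db-1/b$, which is false for large $L$.
\end{proof}

\begin{lemma}\label{rigid}
There exists $\tau=\tau(n)\in(0,\pi/8)$ with the following property. Let $G:(0,\pi/2]\to(0,1]$ be a nondecreasing solution of \eqref{ode} with $\rho=0$ and $\beta\ge0$. Assume either that $G\ge b$, or that $\beta=0$, $|m|\le C_0$ and $G(\tau)\ge b$. Then $G$ is constant.
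\end{lemma}

\begin{proof}
Since $F(G)$ is bounded below, $(\sin\theta)^{d-1}G'$ has a nonnegative limit as $\theta\to0$. This limit is zero, because $G$ is bounded and $d\ge2$. Thus
\begin{equation}\label{flux}
(\sin\theta)^{d-1}G'(\theta)=\int_0^\theta F(G(t))(\sin t)^{d-1}dt .
\end{equation}
Consider the second set of assumptions. As long as $G\le1/(2C_0+2d)$ we have $F(G)\ge1/(2G)$, and \eqref{flux} gives $GG'\ge c\theta$. Hence $G\ge c\theta$ in $(0,\pi/2]$. Then $F(G)\le C/\theta$, and \eqref{flux} gives $G'\le C$, with constants depending only on $n$. We choose $\tau$ such that $b-C\tau>(d+2)^{-1/2}$.

In both cases we now have $\inf G>(d+2)^{-1/2}$. The function $v:=G'\ge0$ satisfies $v(\pi/2)=0$, $v=O(\theta)$, $v'=O(1)$, and
\[
\mathcal Lv:=\Delta_Sv-\frac{d-1}{\sin^2\theta}\,v=F'(G)v .
\]
The function $q:=\sin\theta\cos\theta$ satisfies $\mathcal Lq=-(2d+2)q$. Integrating by parts we obtain
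\[
\int_0^{\pi/2}\Big(d+2-\frac1{G^2}+2\beta G\Big)\,v\,q\,(\sin\theta)^{d-1}d\theta=0 .
\]
The term in brackets is positive, so $v\equiv0$.
\end{proof}

We collect what the fixed point argument needs.

\begin{proposition}\label{signs}
There exist $\rho\in(0,\pi/16)$ and $s_1<1$, depending only on $n$, such that for $s\in(s_1,1)$ and $0<\e\le\e(s)$ every forced solution with $G(\tau)\ge b$ has the following properties:
\begin{itemize}
\item[(i)] if $\lambda\ge0$, then $G(\tau)>b$ and $G(\rho/2)>0$;
\item[(ii)] if $\lambda\le0$, then $G(0)\ne b$;
\item[(iii)] if $\lambda=0$, then $\mu<0$ when $h=h_-$, and $\mu>0$ when $h=h_+$.
\end{itemize}
Moreover, those with $\lambda=\mu=0$ converge to $d^{-1/2}$ as $s\to1$, locally uniformly in $(0,\pi/2]$ and uniformly in $\e$.
\end{proposition}

\begin{proof}
If no choice of $\rho$ and $s_1$ gave the first inequality in (i), there would be forced solutions with $\rho_j\to0$, $s_j\to1$, $\lambda_j\ge0$ and $G_j(\tau)=b$. By Lemmas \ref{compact} and \ref{rigid} their limit would be constant, against $b<h_-$. This fixes $\rho$.

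The other assertions hold after increasing $s_1$. The second inequality in (i) follows from the positivity of the limit in Lemma \ref{compact}. A sequence violating (ii) would converge to a constant equal to $b$, again against $b<h_-$. If $\lambda_j=0$ and $s_j\to1$, every limit is a constant $h$, and $m=dh-1/h$ by \eqref{ode}. This gives (iii) and the last assertion.
\end{proof}

\section{Existence of tori}\label{sec:tori}

We first solve the regularized problem. We call a function on $\Sp^{n-1}$ \emph{monotone} if it depends only on $(r,|z|)$, is nonincreasing in $r$, and is nondecreasing in $|z|$. The forcing term \eqref{force} is monotone. If $u$ is monotone, then $u(P(\theta,a))$ is nonincreasing in $\theta\in[0,\pi/2]$ and nondecreasing in $a\ge0$. In particular the convex set $\mathcal C$ of monotone functions with values in $[0,1]$ is compact in $L^1(\Sp^{n-1})$. For $u\in\mathcal C$ and $x\in\Sp^{n-1}$ we set
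\[
V_u(x):=\int_{\Sp^{n-1}}(2u(\omega)-1)\,k(x\cdot\omega)\,d\omega,\qquad
k(t):=\int_0^\infty\frac{\ell^{\,n-1}\,d\ell}{(1+\ell^2-2\ell(t-\e))^{\frac{n+s}2}} .
\]
If $u$ is the trace of $\chi_E$ for a cone $E$, then $V_u=-H_s^\e(\cdot,E)$ on the sphere.

\begin{lemma}\label{mono}
For every $u\in\mathcal C$ the function $V_u$ is monotone.
\end{lemma}

\begin{proof}
By approximation we may assume that $u$ is a smooth function of $(r^2,z^2)$. Clearly $V_u$ has the same symmetries as $u$. Let $Y=x_1\partial_w-w\partial_{x_1}$ and $Z=w\partial_z-z\partial_w$. A smooth function $u$ with these symmetries is monotone if and only if $x_1w\,Yu\ge0$ and $wz\,Zu\ge0$. The fields $Y,Z$ commute with the convolution with $k$. So it is enough to show that, if $v$ is odd in $x_i$ and in $x_l$ and is nonnegative for $x_i,x_l>0$, then $k*v\ge0$ for $x_i,x_l>0$. Setting $p=x_i\omega_i$, $q=x_l\omega_l$ and $a=x\cdot\omega-p-q$, we have
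\[
k*v(x)=\int_{\{\omega_i,\omega_l>0\}}v(\omega)\big[k(a+p+q)+k(a-p-q)-k(a+p-q)-k(a-p+q)\big]d\omega .
\]
The bracket is nonnegative because $k$ is convex.
\end{proof}

\begin{proposition}\label{approx}
For $s\in(s_1,1)$ and $0<\e\le\e(s)$ there exists a forced solution $G$ with $\lambda=\mu=0$ and $G(t)=b$ for some $t\in[0,\tau]$. It satisfies $H_s^\e(\cdot,E_G)=\e z^2$ on $\partial E_G\cap\Sp^{n-1}$.
\end{proposition}

\begin{proof}
Let $\Lambda>0$ and
\[
(u,\lambda,t,h)\in\mathcal K:=\mathcal C\times[-\Lambda,\Lambda]\times[0,\tau]\times[h_-,h_+].
\]
Set $W:=V_u+f$, with $f$ as in \eqref{force} and $\mu$ determined by $W(P(\pi/2,h))=0$. By Lemma \ref{mono} the function $W$ is monotone. It is strictly increasing in $|z|$, because of the term $\e z^2$, so its zero set is negligible. Since $V_u$ is bounded independently of $u$, we can fix $\Lambda$, depending on $s$ and $\e$, so that
\begin{equation}\label{Lambda}
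W(P(t,b))<0\ \text{ if }\lambda=-\Lambda,\qquad\quad W>0\text{ on }\{r\le\rho/2\}\ \text{ if }\lambda=\Lambda .
\end{equation}
Consider the map
\[
(u,\lambda,t,h)\mapsto\Big(\chi_{\{W>0\}},\ \big[\lambda-W(P(t,b))\big],\ [t+\lambda],\ [h-\mu]\Big),
\]
where the square brackets denote the projections onto the corresponding intervals. It is a continuous map of $\mathcal K$ into itself, and by Schauder's theorem it has a fixed point.

At this fixed point let $G(\theta):=\inf\{a\ge0:\ W(P(\theta,a))>0\}$. As $W(P(\theta,a))$ is continuous and strictly increasing in $a$, the function $G$ is a continuous profile with $G(\pi/2)=h$. Moreover $u$ is the trace of $\chi_{E_G}$, equation \eqref{forced} holds, and $W=0$ on $\partial E_G\cap\Sp^{n-1}$.

If $W(P(t,b))>0$, then $\lambda=-\Lambda$, which contradicts \eqref{Lambda}. Thus $G(\tau)\ge G(t)\ge b$, so $G$ is a forced solution and Proposition \ref{signs} applies. If $W(P(t,b))<0$, then $\lambda=\Lambda$, and \eqref{Lambda} gives $G(\rho/2)=0$, against (i). Therefore $G(t)=b$.

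If $\lambda>0$, then $t=\tau$, against (i). If $\lambda<0$, then $t=0$, against (ii). Hence $\lambda=0$. Finally $\mu>0$ implies $h=h_-$ and $\mu<0$ implies $h=h_+$, and both are excluded by (iii).
\end{proof}

To remove the regularization we use two notions of weak solution. A set $E$ of locally finite fractional perimeter is \emph{stationary} in an open set $\Omega$ if
\begin{equation}\label{stat}
\int_E\int_{\R^n\setminus E}\Big({\rm div}_x\big(K_0X(x)\big)+{\rm div}_\xi\big(K_0X(\xi)\big)\Big)d\xi\,dx=0\qquad\text{for all }X\in C_c^\infty(\Omega;\R^n).
\end{equation}
It is a \emph{viscosity solution} in $\Omega$ if $H_s(x,E)\ge0$ at the points $x\in\partial E\cap\Omega$ with an interior tangent ball, and $H_s(x,E)\le0$ at those with an exterior tangent ball. In either case $H_s=0$ wherever $\partial E$ is smooth. We need the following known facts.

\begin{itemize}
\item[(F1)] Let $E$ be stationary near $x_0\in\partial E$. Then, for some $\ell_j\to0$, the sets $(E-x_0)/\ell_j$ converge in $L^1_{\rm loc}$ to a stationary cone $C$ with $0\in\partial C$, and the boundaries converge locally in the Hausdorff distance \cite[Section 6]{MSW}.
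\item[(F2)] There exists $\sigma=\sigma(n,s)>0$ such that, if $E$ is a viscosity solution in $B_1$, $0\in\partial E$ and $B_1\cap\{x_n<-\sigma\}\subset B_1\cap E\subset\{x_n<\sigma\}$, then $\partial E$ is smooth near $0$. This is the improvement of flatness of \cite[Section 6]{CRS}, followed by the bootstrap of \cite{BFV}. These results are stated for minimizers, but their proofs use only the viscosity inequalities; see \cite{CFS}, where they are applied in this form.
\end{itemize}

\begin{theorem}\label{main}
For every $n\ge4$ there exists $s_0<1$ such that, for all $s\in(s_0,1)$, there is an $s$-minimal cone $E_s\subset\R^n$, invariant under $O(n-2)\times O(1)\times O(1)$, whose link is a smooth embedded hypersurface of $\Sp^{n-1}$ diffeomorphic to $\Sp^{n-3}\times\Sp^1$. It has the form
\[
E_s=\big\{|z|>\sqrt{1-s}\,|y|\,G_s(\theta)\big\},
\]
where the profile $G_s$ vanishes near $\theta=0$, and $G_s\to(n-2)^{-1/2}$ locally uniformly in $(0,\pi/2]$ as $s\to1$.
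\end{theorem}

\begin{proof}
There are four steps. In the first two $s\in(s_1,1)$ is fixed: we let $\e\to0$ and prove regularity away from $\{r=0\}$. In the third we show that the two sheets are joined, and in the last we identify the link.

\medskip
\noindent{\it Step 1.}
Let $G_j$ and $t_j$ be given by Proposition \ref{approx} for $\e_j\to0$, and let $E_j:=E_{G_j}$. Up to a subsequence, $t_j\to t$, $G_j\to G_s$ pointwise, and $\partial E_j$ converges locally in the Hausdorff distance to a closed cone $\Sigma$. Then $E_j\to E:=E_{G_s}$ in $L^1_{\rm loc}$ and $\partial E\subset\Sigma$. Since the profiles are monotone, $\Sigma$ is negligible and the perimeters of the $E_j$ are locally equibounded. We also have $G_s(\tau)\ge b$, and the convergence of $G_s$ as $s\to1$ follows from Proposition \ref{signs}.

We claim that $E$ is stationary in $\R^n\setminus\{0\}$. With $E_j,K_{\e_j}$ in place of $E,K_0$, the left-hand side of \eqref{stat} equals
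\[
\int_{E_j}{\rm div}\big(H_s^{\e_j}(\cdot,E_j)X\big)\,dx=O(\e_j),
\]
by the divergence theorem and Proposition \ref{approx}. The integrand of the double integral is bounded by $C|x-\xi|^{-n-s}$, and vanishes unless $x$ or $\xi$ lies in the support of $X$. By the perimeter bound, the region $|x-\xi|<\ell$ contributes $O(\ell^{1-s})$, uniformly in $j$. Elsewhere dominated convergence applies, and the claim follows.

Now let $B$ be an open ball disjoint from $\Sigma$, with $x\in\partial B\cap\Sigma$ and $x\ne0$. Then $B$ lies in $E$ or in its complement; assume the latter. Shrinking $B$, we may suppose that $\overline B\cap\Sigma=\{x\}$. The largest concentric open ball $B_j$ disjoint from $\partial E_j$ touches $\partial E_j$ at a point $x_j\to x$, and $B_j\cap E_j=\emptyset$ for large $j$. Let $\Pi_j$ be the half-space tangent to $B_j$ at $x_j$ and disjoint from $B_j$. As $\partial E_j$ is a cone, $0\in\partial\Pi_j$, so \eqref{half} applies. The second integral in \eqref{half} converges by dominated convergence, after a rigid motion, because $E_j\setminus\Pi_j$ lies outside $\Pi_j\cup B_j$. Fatou's lemma, applied to the first one, gives
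\[
H_s(x,E)\le\liminf_{j\to\infty}H_s^{\e_j}(x_j,E_j)=0 .
\]
In the same way, $H_s(x,E)\ge0$ if $B\subset E$.

If $\Sigma\setminus\partial E$ were not empty, we could find such a ball touching $\Sigma$ at a point outside $\partial E$, because $\Sigma$ has empty interior. At this point $H_s$ would be infinite, with the wrong sign. Hence $\Sigma=\partial E$, and $E$ is a viscosity solution in $\R^n\setminus\{0\}$. In particular $P(t,b)\in\partial E$, so that
\begin{equation}\label{dip}
G_s(0+)\le b .
\end{equation}

\medskip
\noindent{\it Step 2.}
By invariance under dilations and under $O(d)$, the set $E\cap\{r>0\}$ is determined by the planar section
\[
A:=\{(w,z):\ (e_1,w,z)\in E\}.
\]
Since $G_s$ is nondecreasing, $\ell A\subset A$ for all $\ell\ge1$. Since $G_s(\tau)\ge b$, the set $A$ avoids a neighborhood of the origin. Let $x_0=(e_1,p)\in\partial E$, and let $C$ be given by (F1). The cone $C$ is invariant along the $n-2$ directions tangent to the orbit of $x_0$. Its section with the $(w,z)$-plane is mapped into itself by the translations by positive multiples of $p\ne0$, so it is a single sector. Thus $C$ is a wedge. A wedge has nonzero fractional curvature on its faces unless it is a half-space. Hence $C$ is a half-space, and by (F2) the boundary of $E$ is smooth in $\{r>0\}$, with $H_s=0$ there.

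\medskip
\noindent{\it Step 3.}
We prove that $G_s$ vanishes near $0$ if $s$ is close to $1$. Assume instead that there are $s_j\to1$ such that $G_j:=G_{s_j}$ is positive in $(0,\pi/2]$. The points $P(\theta,G_j(\theta\pm))$, with $0<\theta<\pi/2$, are then smooth points of $\partial E_{s_j}$.

We first show that, for some $c>0$ and all large $j$,
\begin{equation}\label{linear}
G_j(\theta)\ge c\,\theta\qquad\text{in }(0,\pi/4].
\end{equation}
Otherwise $G_j(\theta_j)/\theta_j\to0$ along a subsequence, for some $\theta_j\in(0,\pi/4]$. We translate $P(\theta_j/2,0)$ to the origin and dilate by $1/\theta_j$. Over the ball $B_{1/8}\subset\R^{n-1}$, the new set has the form $\{|z|>\delta_jg_j(y)\}$, where $g_j>0$ can be taken upper semicontinuous and $g_j\to0$ uniformly. Hence $g_j$ is touched from above by a paraboloid $|y|^2+{\rm const}$, at points which tend to $0$ and at positive heights which tend to $0$. By comparison and Lemma \ref{exp} with $a=0$, the curvature at the contact point is negative for large $j$. This contradiction proves \eqref{linear}.

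Fix $M>\max\{1,1/c\}$, and then $\theta_0\in(0,\pi/4)$ with $b+M\theta_0<h_-$. We take $G_j$ left continuous, with $G_j(0)=G_j(0+)$. Let $\gamma_j$ be the minimum of $G_j-M\sin\theta$ in $[0,\theta_0]$, attained at $\theta_j$. By \eqref{dip} we have $-M\le\gamma_j\le b$, so $G_j(\theta_j)<h_-$. Since $G_j\to d^{-1/2}$ locally uniformly, $\theta_j\to0$. By construction,
\begin{equation}\label{barrier}
E_{s_j}\cap\{\theta\le\theta_0\}\subset\big\{|z|>\delta_j(Mr+\gamma_j|y|)\big\}.
\end{equation}
Up to a subsequence, one of three cases occurs.

Suppose that $\theta_j>0$. We translate $P(\theta_j,0)=(y_j,0)$ to the origin and dilate by $1/\ell_j$, with $\ell_j=\sin\theta_j$. The set on the right of \eqref{barrier} becomes $\{|z|>\delta_j(a_j+\varphi_j)\}$, where
\[
a_j=\frac{G_j(\theta_j)}{\ell_j}\ge c,\qquad
\varphi_j(y)=M\big(|e_1+x'|-1\big)+\gamma_j\frac{|y_j+\ell_jy|-1}{\ell_j}.
\]
In a small fixed ball the $\varphi_j$ are bounded in $C^3$, $a_j+\varphi_j\ge0$, and $\Delta\varphi_j(0)\to M(d-1)>1/c$. By comparison and Lemma \ref{exp}, the curvature of $E_{s_j}$ at $P(\theta_j,G_j(\theta_j))$ is positive for large $j$, a contradiction.

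Suppose that $\theta_j=0$ and $\gamma_j>0$. Near the boundary point $P(0,\gamma_j)$, the set $E_{s_j}$ is contained, by \eqref{barrier}, in a convex set which has density less than $1/2$ at this point. So there is an exterior tangent ball and $H_{s_j}=+\infty$, against Step 1.

Suppose finally that $\theta_j=\gamma_j=0$. Then $P(0,0)\in\partial E_{s_j}$. Let $C$ be given by (F1) at this point. It is invariant along the $w$-axis and under $O(d)$, and it is even in $z$ and increasing in $|z|$. Thus $C=\{|z|>ar\}$, where $a<+\infty$ because $0\in\partial C$, and $a\ge M\delta_j$ by \eqref{barrier}. After a rotation in the $(x_1,z)$-plane, $C$ is contained in $\{|z|>M\delta_jr\}$ and touches its boundary at a smooth point. Since $M(d-1)>1/M$, Lemma \ref{exp} shows that the larger cone has positive curvature for large $j$. So $C$ is not stationary, a contradiction.

\medskip
\noindent{\it Step 4.}
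For $s$ close to $1$, Step 3 shows that $\partial E\setminus\{0\}\subset\{r>0\}$. By Step 2, $E_s:=E$ is an $s$-minimal cone which is smooth outside the origin. The interior $D$ of $\R^2\setminus A$ is a smooth planar domain. It is star-shaped, and it is bounded because $G_s$ vanishes near $0$. Hence $\partial D$ is a simple closed curve. The link of $E_s$ is the radial projection of $\Sp^{d-1}\times\partial D$, and so it is diffeomorphic to $\Sp^{n-3}\times\Sp^1$.
\end{proof}

\begin{corollary}\label{cor}
For $s$ close to $1$, the link of $E_s$ is not congruent to a product of round spheres. In particular, there is an $s$-minimal cone in $\R^4$ whose link is a smooth embedded torus not congruent to the Clifford torus.
\end{corollary}

\begin{proof}
By Theorem \ref{main} the link lies in $\{|z|\le\delta\}$, and it converges to the equator $\Sp^{n-2}$ in the Hausdorff distance as $s\to1$. On a product $\Sp^{n-3}(a_1)\times\Sp^1(a_2)$, every linear function of unit norm has maximum at least $\min\{a_1,a_2\}$. So a product contained in $\{|z|\le\delta\}$ has a radius at most $\delta$. It is then close to a great sphere of dimension less than $n-2$, and cannot be close to the whole equator.
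\end{proof}

\begin{remark}
Since $G_s$ is monotone and bounded, the links converge as varifolds to the equator with multiplicity two. Thus the compactness theorem of Choi and Schoen \cite{ChS}, for embedded minimal surfaces of fixed genus in $\Sp^3$, has no fractional version which is uniform as $s\to1$.
\end{remark}

\begin{remark}
The threshold $s_0$ is obtained by compactness and is not explicit. We do not know whether such tori exist for every $s\in(0,1)$. The proof also leaves open whether an $s$-minimal cone in $\R^4$ can have as its link a sphere which is not an equator.
\end{remark}

\end{document}
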